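# The generalized Monge–Ampère capacity formula from the comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Di Nezza and Lu on $(\varphi,\psi)$-capacities. The inputs are classical Bedford–Taylor theory and the comparison principle in the full mass class. Beyond these, the proof uses no weak convergence of Monge–Ampère measures, no energy estimates and no domination principle.

## 1. The theorem

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and put $V=\int_X\omega^n$. For an $\omega$-psh function $u$, let $\mu_u=(\omega+dd^cu)^n$ be its non-pluripolar Monge–Ampère measure. Let $\mathcal E$ be the class of $\omega$-psh functions with $\mu_u(X)=V$. We write "q.e." for "outside a pluripolar set".

Fix $\varphi\in\mathcal E$ and an $\omega$-psh function $\psi$ with $\varphi<\psi$ q.e. For Borel sets $B$ and arbitrary sets $E$, put
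$$
\operatorname{Cap}_{\varphi,\psi}(B)=\sup\{\mu_u(B): u\ \omega\text{-psh},\ \varphi\le u\le\psi\},
$$
$$
\operatorname{Cap}^*_{\varphi,\psi}(E)=\inf\{\operatorname{Cap}_{\varphi,\psi}(U):U\supset E\text{ open}\},
$$
$$
h_E=\big(\sup\{u\ \omega\text{-psh}: u\le\psi\text{ on }X,\ u\le\varphi\text{ q.e. on }E\}\big)^*.
$$
The classical capacity is $\operatorname{Cap}_\omega=\operatorname{Cap}_{-1,0}$.

**Theorem** (Di Nezza–Lu [DL, Theorem A]).

**(i)** *For every $E\subset X$,*
$$
\operatorname{Cap}^*_{\varphi,\psi}(E)=\mu_{h_E}(h_E<\psi)=\int_X\frac{\psi-h_E}{\psi-\varphi}\,d\mu_{h_E}.
$$

**(ii)** *There is a nondecreasing function $F:[0,\infty)\to[0,\infty)$, with $F(r)\to0$ as $r\to0$, such that $\operatorname{Cap}_{\varphi,\psi}(B)\le F(\operatorname{Cap}_\omega(B))$ for all Borel sets $B$.*

**(iii)** *A set $E\subset X$ is pluripolar if and only if $\operatorname{Cap}^*_{\varphi,\psi}(E)=0$.*

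In [DL], part (i) is stated for Borel sets. The introduction there has the misprint $\{h_E<\varphi\}$, which is the empty set. The correct set $\{h_E<\psi\}$ appears in [DL, Theorem 2.14]. Theorems B–D of [DL] concern applications of generalized capacities and are not treated here.

### Previous proofs

For constant weights, (i) and (iii) are due to Guedj and Zeriahi [GZ05], following Bedford and Taylor [BT].

Di Nezza and Lu prove (i) successively for compact sets, open sets, sets $\{u<v\}\cap G$ with $G$ open, and Borel sets. They use weak convergence of Monge–Ampère measures in $\mathcal E$ along both decreasing and increasing sequences, and a convergence lemma for varying quasi-continuous integrands. They obtain (ii) from weighted energy estimates, and (iii) from (i) and Dinew's domination principle.

Later work provides three relevant improvements.

- Guedj, Lu and Zeriahi [GLZ, Theorem 1.11] gave a very short proof of (ii). Step 1 below is their argument.
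- The measure of the envelope of a quasi-continuous obstacle is now known to be carried by the contact set; see [GLZ] and [DDL23, Theorem 2.7]. This can be used to shorten part of the proof of (i). Its proof in [DDL23], however, needs two approximations and a convergence theorem for sequences converging in capacity.
- There are short proofs that capacities of the form $\operatorname{Cap}_{\psi-1,\psi}$ detect Borel pluripolar sets; see [DDL18, Lemma 4.3] and [Lu, Proposition 2.4]. Lu's proof uses global extremal functions and the Monge–Ampère inequality for rooftop envelopes.

I know of no later proof of (i) for general $(\varphi,\psi)$. None of these later results is assumed below.

### What is new

The contribution is a simpler proof of (i) and (iii).

1. The upper bound in (i) is obtained directly for arbitrary $E$, by one comparison on the set $\{h_E<t\varphi+(1-t)\psi\}$. This removes the increasing approximation and the intermediate classes of sets.
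2. For the lower bound, we exhaust $U\cap\{h_E=\varphi\}$ by compact sets, where $U\supset E$ is open. The same sequence shows that the integrand in (i) is almost everywhere $0$ or $1$. Thus no limit of weighted integrals is needed.
3. The only limit statement required for Monge–Ampère measures is Lemma 1. Such semicontinuity is usually deduced from weak convergence and domination by capacity (compare [GLZ, Lemma 1.1] and [DDL23, Chapter 2]). Here it follows in a few lines from the comparison principle.
4. For (iii), we construct an $\omega$-psh function with poles on $E$ as a limit of extremal functions. The domination principle becomes a corollary.

## 2. Classical facts

An inequality between $\omega$-psh functions that holds q.e. holds everywhere. A decreasing limit of $\omega$-psh functions is $\omega$-psh or identically $-\infty$. Countable unions of pluripolar sets are pluripolar. We also use the following four textbook facts.

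**(A) Envelopes.** If $f\ge\varphi$ is bounded above, there is a largest $\omega$-psh function $P(f)$ that is $\le f$ q.e. This follows from Choquet's lemma and the pluripolarity of negligible sets [BT, Theorem 7.1].

If such functions $f_j$ decrease to $f$ q.e., then $P(f_j)\downarrow P(f)$. Indeed, the limit is $\ge P(f)$, is $\omega$-psh, and is $\le f$ q.e.

Note that $h_E=P(f_E)$, where $f_E=\varphi$ on $E$ and $f_E=\psi$ elsewhere. In particular, $\varphi\le h_E\le\psi$, and $h_E=\varphi$ q.e. on $E$.

**(B) Quasi-continuity** ([BT]; [GZ05, Corollaries 2.8 and 2.11]). An $\omega$-psh function has finite continuous restriction to the complement of an open set of arbitrarily small $\operatorname{Cap}_\omega$. A set is pluripolar if and only if it lies in open sets of arbitrarily small $\operatorname{Cap}_\omega$.

**(C) Balayage** ([BT]; [GZ05, Theorem 2.12]). Let $v$ be a bounded $\omega$-psh function and $D$ a small coordinate ball. There is an $\omega$-psh function $\tilde v\ge v$, equal to $v$ outside $D$, with $\mu_{\tilde v}(D)=0$.

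**(D) The class $\mathcal E$** ([GZ07, Section 1]). The class $\mathcal E$ is convex and contains every $\omega$-psh function lying above one of its members. For $u\in\mathcal E$, the measure $\mu_u$ vanishes on pluripolar sets and equals $\mu_{\max(u,-s)}$ on $\{u>-s\}$. For $u,v\in\mathcal E$, the comparison principle holds:
$$
\mu_u(v<u)\le\mu_v(v<u).
$$

By multilinearity [BEGZ, Proposition 1.4], $\mu_{tu+(1-t)w}\ge t^n\mu_u$ for $0<t<1$. So the comparison principle gives the following familiar inequality for $u,v,w\in\mathcal E$:
$$
t^n\mu_u(S)\le\mu_v(S),\qquad\text{where } S=\{v<tu+(1-t)w\}. \tag{1}
$$

## 3. Two lemmas

Subtracting the same constant from $\varphi$ and $\psi$, we assume that $\psi\le0$. By (D), $\psi$ and all the envelopes in (A) belong to $\mathcal E$. For $v\in\mathcal E$, put
$$
\nu_v=\mathbf 1_{\{v<\psi\}}\,\mu_v .
$$

Call a set *basic* if it has the form $\{a<b\}$ with $a,b\in\mathcal E$. Every open set is basic: it equals $\{0<b\}$ for some smooth $b\ge0$, and a small positive multiple of $b$ is $\omega$-psh. The intersection of two basic sets is basic, since
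$$
\{a<b\}\cap\{c<d\}=\Big\{\max\Big(\frac{a+d}2,\frac{b+c}2\Big)<\frac{b+d}2\Big\}.
$$

**Lemma 1.** *If $v_j\downarrow v$ in $\mathcal E$ and $G$ is basic, then $\nu_v(G)\le\liminf_j\nu_{v_j}(G)$.*

*Proof.* We first prove this with $\mu$ in place of $\nu$. Write $G=\{a<b\}$ and fix $0<t<1$. The sets
$$
S_j=\{tv_j+(1-t)a<tv+(1-t)b\}
$$
increase to $G\cap\{v>-\infty\}$. The measure $\mu_{tv_j+(1-t)a}-t^n\mu_{v_j}$ is positive and has mass $(1-t^n)V$. Hence (1) gives
$$
t^n\mu_v(S_j)\le\mu_{tv_j+(1-t)a}(S_j)\le t^n\mu_{v_j}(G)+(1-t^n)V .
$$
Letting $j\to\infty$ and then $t\to1$ gives $\mu_v(G)\le\liminf_j\mu_{v_j}(G)$.

Apply this to the basic set $G_k=G\cap\{v_k<\psi\}$. For $j\ge k$ we have $\mu_{v_j}(G_k)\le\nu_{v_j}(G)$, so $\mu_v(G_k)\le\liminf_j\nu_{v_j}(G)$. Since $G_k\uparrow G\cap\{v<\psi\}$, the lemma follows. $\square$

The second lemma is the usual balayage argument (compare [DL, Proposition 2.11]).

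**Lemma 2.** *If $K$ is compact, then $\nu_{h_K}(X\setminus K)=0$.*

*Proof.* Choose continuous functions $\psi_j\downarrow\psi$; they need not be $\omega$-psh. Let $f_j$ equal $\max(\varphi,-j)$ on $K$ and $\psi_j$ elsewhere. The functions $v_j=P(f_j)$ are bounded, and they decrease to $h_K$ by (A). By Lemma 1, it suffices to show that $\mu_{v_j}$ vanishes on the open set $\{v_j<\psi_j\}\setminus K$.

Around a point of this set, choose a local potential $\rho$ of $\omega$, a constant $c$ and a small ball $D$ such that
$$
\overline D\cap K=\emptyset,\qquad \rho+v_j<c<\rho+\psi_j\ \text{ on }\overline D .
$$
Let $\tilde v_j\ge v_j$ be given by (C). By the maximum principle, $\rho+\tilde v_j\le c$ on $D$. Thus $\tilde v_j\le f_j$ q.e. on $X$, so $\tilde v_j=v_j$ and $\mu_{v_j}(D)=0$. $\square$

## 4. Proof of the theorem

### Step 1. Proof of (ii), following [GLZ]

Let $u$ be $\omega$-psh with $\varphi\le u\le0$, and let $s\ge1$. The function $\max(u,-3s)/(3s)$ is a competitor for $\operatorname{Cap}_\omega$, so
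$$
\mu_u(B\cap\{u>-3s\})\le(3s)^n\operatorname{Cap}_\omega(B).
$$
Up to a pluripolar set,
$$
\{u\le-3s\}\subset\{\varphi+s<u/2\}\subset\{\varphi<-s\}.
$$
So (1), with $v=\varphi+s$, $w=0$ and $t=1/2$, gives $\mu_u(u\le-3s)\le2^n\mu_\varphi(\varphi<-s)$. Therefore (ii) holds with
$$
F(r)=\inf_{s\ge1}\big[(3s)^nr+2^n\mu_\varphi(\varphi<-s)\big]. \tag{2}
$$
This tends to $0$ as $r\to0$, because $\mu_\varphi(\varphi=-\infty)=0$.

### Step 2. The upper bound in (i)

We show that
$$
\operatorname{Cap}^*_{\varphi,\psi}(E)\le\nu_v(X)\quad\text{for every }v\in\mathcal E\text{ with }v\le\varphi\text{ q.e. on }E. \tag{3}
$$
Fix $0<t<1$. For every $u\in\mathcal E$ with $u\le\psi$, inequality (1) gives
$$
\mu_u\big(v<tu+(1-t)\psi\big)\le t^{-n}\mu_v(v<\psi)=t^{-n}\nu_v(X). \tag{4}
$$
Put $G=\{v<t\varphi+(1-t)\psi\}$. When $u\ge\varphi$, the set on the left of (4) contains $G$. Hence $\operatorname{Cap}_{\varphi,\psi}(G)\le t^{-n}\nu_v(X)$.

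Since $\varphi<\psi$ q.e., the set $E\setminus G$ is pluripolar. By (B), there is an open set $O\supset E\setminus G$ with $\operatorname{Cap}_\omega(O)<\varepsilon$ such that $v,\varphi,\psi$ are finite and continuous on $X\setminus O$. Then $G\cup O$ is open and contains $E$. By (ii),
$$
\operatorname{Cap}^*_{\varphi,\psi}(E)\le t^{-n}\nu_v(X)+F(\varepsilon).
$$
Letting $\varepsilon\to0$ and $t\to1$ proves (3).

### Step 3. End of the proof of (i)

Put $h=h_E$. Let $U\supset E$ be open, and set
$$
A=U\cap\{h=\varphi\}.
$$
The set $E\setminus A$ is pluripolar, so $h_A\le h$. Also $h=\varphi$ on $A$, so $h\le h_A$. Thus $h_A=h$.

By (B), outside a pluripolar set, $X$ is a countable union of compact sets on each of which $h$ and $\varphi$ are continuous. Since $U$ is $\sigma$-compact, there are compact sets $K_1\subset K_2\subset\dots\subset A$ with $A\setminus\bigcup_jK_j$ pluripolar. By (A), the functions $h_j=h_{K_j}$ decrease to $h_A=h$.

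By Lemma 2, $\nu_{h_j}$ is carried by $K_j\subset U\cap\{h=\varphi\}$. Since $\varphi\le h_j\le\psi$, it follows that
$$
\nu_{h_j}(X)\le\operatorname{Cap}_{\varphi,\psi}(U),\qquad\nu_{h_j}(\varphi<h)=0.
$$
Lemma 1, applied to the basic sets $X$ and $\{\varphi<h\}$, yields
$$
\nu_h(X)\le\operatorname{Cap}_{\varphi,\psi}(U),\qquad\nu_h(\varphi<h)=0. \tag{5}
$$

Taking the infimum over $U$ and using (3) with $v=h$, we get $\operatorname{Cap}^*_{\varphi,\psi}(E)=\nu_h(X)$. The second part of (5) says that $\mu_h$-almost everywhere, $h$ equals $\varphi$ or $\psi$. Hence
$$
\frac{\psi-h}{\psi-\varphi}=\mathbf 1_{\{h<\psi\}}\qquad\mu_h\text{-almost everywhere}.
$$
This proves (i).

### Step 4. Proof of (iii)

If $E$ is pluripolar, then (3) with $v=\psi$ gives $\operatorname{Cap}^*_{\varphi,\psi}(E)=0$.

Conversely, suppose that $\operatorname{Cap}^*_{\varphi,\psi}(E)=0$, and put $h=h_E$. By (i), $\nu_h(X)=0$. Taking $v=h$ in (4) and letting $t\downarrow0$ gives
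$$
\mu_u(h<\psi)=0\quad\text{for all }u\in\mathcal E\text{ with }u\le\psi. \tag{6}
$$

As in [Lu, Proposition 2.4], we now move the two obstacles apart. For $k\ge1$, let $u_k$ be the extremal function of $E$ for the pair $(\varphi-k,\psi)$. The sequence $(u_k)$ decreases, and $h-k\le u_k\le\psi$. By (5) for this pair, $\nu_{u_k}$ is carried by
$$
\{u_k=\varphi-k\}\subset\{h=\varphi\}.
$$
This set lies in $\{h<\psi\}$ up to a pluripolar set, so $\nu_{u_k}=0$ by (6). That is, $u_k=\psi$ almost everywhere for $\mu_{u_k}$. The comparison principle now gives
$$
V=\mu_{u_k}(\psi-1<u_k)\le\mu_\psi(\psi-1<u_k).
$$
Hence $\lim_k u_k\ge\psi-1>-\infty$ almost everywhere for $\mu_\psi$, and so $\lim_ku_k$ is $\omega$-psh. It equals $-\infty$ q.e. on $E$, because $u_k=\varphi-k$ q.e. on $E$. Therefore $E$ is pluripolar. $\blacksquare$

## 5. Complements

These consequences are not needed for the theorem.

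**The explicit bound of [DL, Theorem 2.9].** Let $\chi:\mathbb R^-\to\mathbb R^-$ be increasing and negative on $(-\infty,0)$. Suppose that $M=\int_X|\chi(\varphi)|\,d\mu_\varphi$ is finite and that $|\chi(-s)|\le Cs^q$ for $s\ge1$, where $q>0$. Let $0<p\le n/(n+q)$ and $0<r\le1$, and take $s=r^{-p/n}$ in (2). Then $s^nr\,|\chi(-s)|\le C$, so Chebyshev's inequality gives
$$
F(r)\le\frac{3^nC+2^nM}{|\chi(-r^{-p/n})|}.
$$
This covers the range $0<p<1/(1+q)$ of [DL]. Both capacities are at most $V$, so sets with $\operatorname{Cap}_\omega>1$ only affect the constant.

**The domination principle.** Suppose that $v\in\mathcal E$, that $w$ is $\omega$-psh, and that $\mu_v(v<w)=0$. We may assume that $v,w\le0$. Take $\psi=\max(v,w)$ and $\varphi=\psi-\delta$ with $\delta>0$. Then $\nu_v=0$, so $\{v\le\psi-\delta\}$ is pluripolar by (3) and (iii). Letting $\delta\to0$ gives $v\ge w$.

## References

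Statement numbers refer to the arXiv versions where these exist.

**[BT]** E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

**[BEGZ]** S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010), 199–262.

**[DDL18]** T. Darvas, E. Di Nezza and C. H. Lu, *Monotonicity of non-pluripolar products and complex Monge–Ampère equations with prescribed singularity*, Anal. PDE 11 (2018); arXiv:1705.05796.

**[DDL23]** T. Darvas, E. Di Nezza and C. H. Lu, *Relative pluripotential theory on compact Kähler manifolds*, arXiv:2303.11584.

**[DL]** E. Di Nezza and C. H. Lu, *Generalized Monge–Ampère capacities*, Int. Math. Res. Not. (2015); arXiv:1402.2497.

**[GLZ]** V. Guedj, C. H. Lu and A. Zeriahi, *Plurisubharmonic envelopes and supersolutions*, J. Differential Geom. 113 (2019); arXiv:1703.05254.

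**[GZ05]** V. Guedj and A. Zeriahi, *Intrinsic capacities on compact Kähler manifolds*, J. Geom. Anal. 15 (2005); arXiv:math/0401302.

**[GZ07]** V. Guedj and A. Zeriahi, *The weighted Monge–Ampère energy of quasiplurisubharmonic functions*, J. Funct. Anal. 250 (2007); arXiv:math/0612630.

**[Lu]** C. H. Lu, *Comparison of Monge–Ampère capacities*, Ann. Polon. Math. 126 (2021); arXiv:2005.04264.
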